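\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\inv}{^{-1}}
\newcommand{\sbst}{\subseteq}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Products of $o$-bounded groups]{$o$-bounded groups are consistently preserved by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\fu<\fg$ implies that the product of any two $o$-bounded (Menger-bounded) topological groups is $o$-bounded. The groups need not be abelian or metrizable. Hence the product problem of Tka\v{c}enko and Hern\'andez, which has a negative answer under several set-theoretic hypotheses, is independent of ZFC. This answers a question of Machura, Shelah, and Tsaban, and the $\fu<\fg$ case of a question of Banakh, Repov\v{s}, and Zdomskyy. The main step is that, under the same hypothesis, each metrizable $o$-bounded group is a union of at most $\fu$ totally bounded sets. We deduce in ZFC that each $o$-bounded analytic subgroup of a Polish group lies in a $\sigma$-compact subgroup.
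\end{abstract}

\maketitle

\section{Introduction}

Methods from selection principles have produced many pairs of $o$-bounded groups whose product is not $o$-bounded \cite{KM,Ts,BNS,MST,Mi}. Each of these constructions uses a hypothesis beyond ZFC. The aim of this paper is to show that such a hypothesis is unavoidable: if $\fu<\fg$, then the class of $o$-bounded groups is closed under finite products. Our tool is the classification of semifilters, whose use for covering properties is due to Banakh and Zdomskyy \cite{Zd,BZ}.

\subsection{Semifilters}
By a \emph{partition} we mean a partition $P=\{J_m:m\in\N\}$ of $\N$ into finite intervals, listed in increasing order. For $S\sbst\N$ let
$$S/P=\{m:S\cap J_m\neq\emptyset\},\qquad [S]_P=\bigcup_{m\in S/P}J_m .$$
For a family $\cS$ of sets let $\cS/P=\{S/P:S\in\cS\}$. We write $S\sbst^*T$ if $S\setminus T$ is finite. A \emph{semifilter} is a nonempty family of infinite subsets of $\N$ which is closed upwards under $\sbst^*$. Ultrafilters are on $\N$ and nonprincipal.

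The cardinal $\fu$ is the least size of a base of an ultrafilter, $\fg$ is the groupwise density number, and $\fb$ and $\fd$ are the unbounding and dominating numbers. The inequality $\fu<\fg$ is consistent \cite{BL}. It can be forced over any model of ZFC, by forcing the Continuum Hypothesis and then iterating Miller forcing \cite[\S11]{Bl}. Our proofs use it only through the following results of Blass and Laflamme.

\begin{thm}[\cite{BL,La}; see {\cite[\S9]{Bl}}]\label{tri}
Assume that $\fu<\fg$. Then $\fu<\fd$, and:
\begin{enumerate}
\item For each semifilter $\cS$ there is a partition $P$ such that $\cS/P$ is the filter of cofinite sets, an ultrafilter, or the family of all infinite sets.
\item For all ultrafilters $\cU,\cV$ there is a partition $P$ with $\cU/P=\cV/P$.
\end{enumerate}
\end{thm}

Assertion (2) is known as NCF (near coherence of filters).

\subsection{$o$-bounded groups}
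Topological groups are assumed Hausdorff. A group $G$ is \emph{$o$-bounded}, or \emph{Menger-bounded}, if for all neighborhoods $V_0,V_1,\dots$ of its unit there are finite sets $F_n\sbst G$ with $G=\bigcup_nF_nV_n$. This property passes to continuous homomorphic images. It also implies that countably many translates of any neighborhood of the unit cover $G$. By Guran's theorem \cite{Gu}, every group with the latter property embeds in a product of separable metrizable groups.

A set $C\sbst G$ is \emph{totally bounded} if for each neighborhood $V$ of the unit there is a finite $F\sbst G$ with $C\sbst FV$. In a nonabelian group, the inverse of such a set need not be totally bounded.

\subsubsection*{Notational convention}
A \emph{gauge} is a nondecreasing function $f\colon\N\to\N$ with $f(n)>n$ for all $n$. An interval $[a,b)\sbst\N$ is \emph{$f$-long} if $b\ge f(a)$. A set $S\sbst\N$ is \emph{$f$-thin} if $S\cap[a,f(a))=\emptyset$ for infinitely many $a$. A \emph{chain} is a sequence of nonempty intervals $[a_k,b_k)$, $k\in\N$, with $b_k<a_{k+1}$ for all $k$.

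\section{Two lemmas on partitions}

In this section assume that $\fu<\fg$. Fix, for this section and the next, an ultrafilter $\cU$ with a base $\cB$ of size $\fu$.

\begin{lem}\label{place}
Let $\cS$ be a family of infinite subsets of $\N$.
\begin{enumerate}
\item Assume that for each gauge $f$, some member of $\cS$ is $f$-thin. Then there is a partition $P$ such that for each $U\in\cU$, some $S\in\cS$ satisfies $S\sbst^*[U]_P$.
\item Assume that for each partition $P$, some $S\in\cS$ satisfies $[S]_P\notin\cU$. Then there is a partition $P$ such that for each infinite $W\sbst\N$, some $S\in\cS$ satisfies $S\sbst^*[W]_P$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem \ref{tri}(1) to the semifilter $\cS'$ generated by $\cS$. If an ultrafilter results, coarsen the partition using Theorem \ref{tri}(2). We obtain $P$ such that $\cS'/P$ is the cofinite filter, or $\cU/P$, or the family of all infinite sets. Note that if $W/P\in\cS'/P$, then $S\sbst^*[W]_P$ for some $S\in\cS$.

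(1) Take $f$ such that each $f$-long interval contains a member of $P$. If $S$ is $f$-thin, then $S/P$ is not cofinite. This excludes the first case, and in the other two cases $\cU/P\sbst\cS'/P$.

(2) In the first two cases $[S]_P\in\cU$ for all $S\in\cS$. So the third case holds.
\end{proof}

The second lemma is a form of the known fact that an ultrafilter with a base of size less than $\fd$ is not rapid.

\begin{lem}\label{rapid}
For each partition $P$ and all $r_0,r_1,\ldots\in\N$ there is a gauge $\varphi$ with the following property. If, for each $n$, $\cD_n$ is a set of at most $r_n$ intervals $J\in P$ with $\min J\ge\varphi(n)$, then $\bigcup_n\bigcup\cD_n\notin\cU$.
\end{lem}
\begin{proof}
For $B\in\cB$, choose $f_B(n)$ so that $B\cap[0,f_B(n))$ meets more than $\sum_{i<n}r_i$ members of $P$. Since $\fu<\fd$, there is a gauge $\varphi$ such that for each $B\in\cB$ we have $\varphi(n)\ge f_B(n)$ for some $n$. The set $\bigcup_i\bigcup\cD_i$ meets at most $\sum_{i<n}r_i$ members of $P$ below $\varphi(n)$. Hence it contains no member of $\cB$.
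\end{proof}

\section{Products of $o$-bounded groups}

Tka\v{c}enko \cite[Problem 3.2]{Tk} and Hern\'andez \cite[Problem 5.2]{He} asked whether $o$-boundedness is preserved by products of two groups. Krawczyk and Michalewski \cite{KM} and Tsaban \cite{Ts} found counterexamples under $\mathsf{cov}(\mathcal M)=\mathfrak c$. Tsaban's groups even satisfy $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)$. Banakh, Nickolas, and Sanchis \cite{BNS} obtained a counterexample from the failure of NCF. Machura, Shelah, and Tsaban \cite{MST} constructed an $o$-bounded group whose square is not $o$-bounded, and Mildenberger \cite{Mi} weakened their hypothesis to $\mathfrak r\ge\fd$, where $\mathfrak r$ is the reaping number.

Positive consistency results have required more of the groups. Call a group \emph{Scheepers-bounded} if all of its finite powers are $o$-bounded (this agrees with the usual definition by \cite{BKS}). He, Tsaban, and Zhang \cite{HTZ} proved that Scheepers-bounded groups are preserved by products if, and only if, NCF holds. Banakh and Zdomskyy \cite{BZ}, and independently Mildenberger and Shelah, showed that consistently each group \emph{with $o$-bounded square} is Scheepers-bounded (see \cite[\S1]{MST}). Free topological groups are treated in \cite{BRZ}.

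Whether, consistently, all $o$-bounded groups have $o$-bounded squares is asked in \cite[\S1]{MST}. Whether this follows from NCF, or at least from $\fu<\fg$, is asked in \cite[\S1]{BRZ}. We prove the following.

\begin{thm}\label{prod}
Assume that $\fu<\fg$. Then the product of any two $o$-bounded groups is $o$-bounded.
\end{thm}

This is a consequence of a structure theorem.

\begin{thm}\label{struct}
Assume that $\fu<\fg$. A separable metrizable group is $o$-bounded if, and only if, it is a union of at most $\fu$ totally bounded sets.
\end{thm}

\begin{proof}[Proof of Theorem \ref{prod}]
Let $G,H$ be $o$-bounded, and let $V_n\times W_n$, $n\in\N$, be basic neighborhoods of the unit of $G\times H$. Embed $G$ and $H$ in products of separable metrizable groups, and project on suitable countable sets of coordinates. This gives a continuous homomorphism $\pi$ of $G\times H$ onto a product $G'\times H'$ of separable metrizable $o$-bounded groups, and neighborhoods $O_n$ of its unit with $\pi\inv[O_n]\sbst V_n\times W_n$.

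A product of two totally bounded sets is totally bounded. By both directions of Theorem \ref{struct}, $G'\times H'$ is $o$-bounded. Choose finite $F_n\sbst G\times H$ with $G'\times H'=\bigcup_n\pi[F_n]O_n$. Then $G\times H=\bigcup_nF_n(V_n\times W_n)$.
\end{proof}

The idea behind Theorem \ref{struct} is easiest to see for subgroups of $\Z^\N$. Attach to each element $g$ the \emph{range} of the function $n\mapsto n+\max_{i\le n}|g(i)|$. If the ranges attached to $g$ and $h$ are far apart, then the function attached to $g-h$ is eventually large. So $o$-boundedness rules out the third alternative of Theorem \ref{tri}(1). For an arbitrary group we use three elements $x,y,z$, and play the words $y\inv x$ and $zx\inv y$ against each other.

\begin{proof}[Proof of Theorem \ref{struct}]
Assume first that $G$ is a union of totally bounded sets $C_\alpha$, $\alpha<\fu$, and that $\{q_j:j\in\N\}$ is dense in $G$. Given neighborhoods $V_n$ of the unit, choose $f_\alpha(n)$ with $C_\alpha\sbst\{q_j:j\le f_\alpha(n)\}V_n$. As $\fu<\fd$, some $f$ exceeds each $f_\alpha$ somewhere. Then $G=\bigcup_n\{q_j:j\le f(n)\}V_n$.

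Now let $G$ be $o$-bounded, with a compatible left-invariant metric $d\le1$. Call a subset of $G$ \emph{small} if it is a union of at most $\fu$ totally bounded sets, and \emph{large} otherwise. A union of $\fu$ small sets is small. Assume, towards a contradiction, that $G$ is large.

Split $\N$ into infinitely many infinite sets, and apply $o$-boundedness along each of them to the balls of radius $4^{-n}$. We get finite sets $Q_n\sbst G$ such that each $g\in G$ satisfies
$$d(g,Q_n)<4^{-n}$$
for infinitely many $n$. When this inequality holds, we say that $g$ is \emph{good at $n$}. Enlarging the sets, assume that $1\in Q_0$ and $Q_nQ_n\sbst Q_{n+1}$ for all $n$. Put
$$\delta_g(n)=d(g,Q_n),\qquad \mu_g[a,b)=\delta_g(a)-\delta_g(b).$$
The sequence $\delta_g$ is nonincreasing and tends to $0$, so $\mu_g$ is a measure on $\N$ of total mass at most $1$. We shall use three simple facts.

\begin{enumerate}
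\item[(A)] For all $g,h\in G$, all $n$, and all intervals $I$, we have $|\delta_g(n)-\delta_h(n)|\le d(g,h)$ and $|\mu_g(I)-\mu_h(I)|\le2d(g,h)$.
\item[(B)] Let $E\sbst G$ be finite. In a family of disjoint intervals, at most $|E|4^n$ members $I$ satisfy $\mu_v(I)\ge4^{-n}$ for some $v\in E$.
\item[(C)] There is a gauge $\sigma$ such that, whenever $h$ is good at $t$ and $g$ is good at some $n\ge\sigma(t)$, we have $\delta_{gh}(n+1)<2\cdot4^{-t}$.
\end{enumerate}

Only (C) needs an argument. Choose $\sigma$ so that $d(vq,q)<4^{-t}$ whenever $q\in Q_t$ and $d(v,1)<4^{-\sigma(t)}$. Let $q\in Q_t$ and $q'\in Q_n$ witness that $h$ and $g$ are good, and put $v=(q')\inv g$. Then $q'q\in Q_{n+1}$, and
$$d(gh,q'q)\le d(gh,gq)+d(gq,q'q)=d(h,q)+d(vq,q)<2\cdot4^{-t}.$$

Say that $g$ \emph{follows} the chain $([a_k,b_k))_k$ if for all but finitely many $k$ there is $l>k$ such that
$$\delta_g(a_l)>2^{-b_k}\quad\text{and}\quad\delta_g(b_l)\le\delta_g(a_l)/32 .$$
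For such $k$ and $l$ we have
\begin{equation}\label{fol}
\delta_g(a_{k+1})>2^{-b_k}\quad\text{and}\quad\mu_g[a_l,b_l)>2^{-b_k-1}.
\end{equation}

\begin{lem}\label{follow}
For each large $X\sbst G$ there is a gauge $f$ such that each chain of $f$-long intervals is followed by some $g\in X$. If the inverse of every small set is small, then we may require that $g\inv$ follows the chain as well.
\end{lem}
\begin{proof}
For $g\in G$ let
$$\rho_g(n)=\min\{k\ge n:\delta_g(k)\le2^{-n}\}.$$
This function is nondecreasing and unbounded. Let $R_g$ be its range.

For each partition $P$, the set $\{g:[R_g]_P\in\cU\}$ is small. Indeed, fix $B\in\cB$, and let $e_n$ be the maximum of the $(n+1)$st member of $P$ which meets $B$. If $B\sbst[R_g]_P$, then $R_g$ has at least $n+1$ elements in $[0,e_n]$. Hence $\rho_g(n)\le e_n$, and $\delta_g(e_n)\le2^{-n}$ for all $n$. So $\{g:B\sbst[R_g]_P\}$ is totally bounded.

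If $k\notin R_g$, then $\delta_g(k)>2^{-k}$. In this case let $\ell_g(k)$ be the number $j<k$ with $2^{-j-1}<\delta_g(k)\le2^{-j}$. If also $k+1\notin R_g$, then $\ell_g(k+1)=j$, since otherwise $\rho_g(j+1)=k+1$. Thus $\ell_g$ is constant on each interval disjoint from $R_g$.

For each $g$ with $R_g\notin\cU$, choose $r$ such that
$$\{k\notin R_g:\ell_g(k)\equiv r \pmod 6\}\in\cU,$$
and let $T_g$ be the complement of this set in $\N$. Then $R_g\sbst T_g\notin\cU$. An interval disjoint from $R_g$ is either contained in $T_g$ or disjoint from it. Therefore $[T_g]_P\sbst T_g\cup[R_g]_P$ for each partition $P$, and
$$[R_g]_P\notin\cU\ \Longrightarrow\ [T_g]_P\notin\cU .$$
As $X$ is large, Lemma \ref{place}(2) applies to the family $\{T_g:g\in X,\ R_g\notin\cU\}$. If inverses of small sets are small, then it also applies to
$$\{T_g\cup T_{g\inv}:g\in X,\ R_g\notin\cU,\ R_{g\inv}\notin\cU\},$$
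and we use this family instead. Let $P$ be the resulting partition. Choose $f$ so that each $f$-long interval $[a,b)$ contains a member of $P$ which does not contain $a$.

Given a chain of $f$-long intervals $[a_k,b_k)$, there is then $g\in X$ with $T_g\sbst^*\bigcup_k(a_k,b_k)$. For large $k$, the closed interval $[b_k,a_{k+1}]$ is disjoint from $T_g$. So $\ell_g$ has a constant value $j_k<b_k$ on it. The numbers $j_k$ are congruent modulo $6$, nondecreasing, and unbounded. Let $l>k$ be least with $j_l>j_k$. Then
$$\delta_g(a_l)>2^{-j_k-1}\ge2^{-b_k},\qquad\delta_g(b_l)\le2^{-j_k-6}<\delta_g(a_l)/32 .$$
Thus $g$ follows the chain. In the second case, the same argument applies to $g\inv$.
\end{proof}

The next lemma provides many elements $z$ which cannot cancel the part of $\mu_w$ carried by certain intervals.

\begin{lem}\label{nocancel}
For each partition $P$ there are $U\in\cU$, a gauge $\varphi$, and a large set $Z\sbst G$ with the following property. If $z\in Z$, $w\in G$, and $zw$ is good at $n$, then $\mu_w(J)<3\cdot4^{-n}$ for each $J\in P$ which meets $U$ and has $\min J\ge\varphi(n)$.
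\end{lem}
\begin{proof}
Take $\varphi$ from Lemma \ref{rapid} with $r_n=|Q_n|4^n$. For $z\in G$, let $\cD^z_n$ consist of all $J\in P$ such that $\min J\ge\varphi(n)$ and $\mu_v(J)\ge4^{-n}$ for some $v\in z\inv Q_n$. By (B) and Lemma \ref{rapid}, some $B_z\in\cB$ is disjoint from $\bigcup_n\bigcup\cD^z_n$. Since $|\cB|=\fu$ and $G$ is large, there is $U\in\cB$ such that $Z=\{z:B_z=U\}$ is large.

Let $z,w,n,J$ be as in the statement. There is $v\in z\inv Q_n$ with $d(w,v)<4^{-n}$. As $J\notin\cD^z_n$, we have $\mu_v(J)<4^{-n}$. Now apply (A).
\end{proof}

Given a partition $P$, a set $U\in\cU$, and a gauge $f$, say that $p\in\N$ is \emph{critical} for $w\in G$ if there are $t\ge f(p)$ and $J\in P$ such that
$$w\inv\text{ is good at }t,\qquad J\cap U\neq\emptyset,\qquad\min J\ge f(t),\qquad\mu_w(J)\ge2^{-p-3}.$$

\begin{lem}\label{critical}
For each partition $P$ there are $U\in\cU$ and a gauge $f$ such that each $w\in G$ has only finitely many critical numbers.
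\end{lem}
\begin{proof}
Take $U,\varphi,Z$ from Lemma \ref{nocancel}. Let $f$ be a gauge as in Lemma \ref{follow} for $Z$, increased so that $f\ge\varphi\circ\sigma$. Assume that $w$ has infinitely many critical numbers. Choose critical numbers $p_k\ge5$, with witnesses $t_k$ and $I_k\in P$, such that $p_{k+1}>\sigma(t_k)$. Some $z\in Z$ follows the chain $([p_k,t_k))_k$.

The element $zw$ is good at arbitrarily large $n$. Take such an $n$, and let $p_k\le n<p_{k+1}$. If $n<\sigma(t_k)$, then $\min I_k\ge f(t_k)\ge\varphi(n)$. Lemma \ref{nocancel} gives
$$2^{-p_k-3}\le\mu_w(I_k)<3\cdot4^{-p_k},$$
which is false for $p_k\ge5$. If $n\ge\sigma(t_k)$, then (C) applied to $z=(zw)w\inv$ gives
$$\delta_z(p_{k+1})\le\delta_z(n+1)<2\cdot4^{-t_k}\le2^{-t_k}.$$
For large $k$ this contradicts \eqref{fol}.
\end{proof}

It remains to find an element with infinitely many critical numbers. We first dispose of an easy case.

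\begin{lem}\label{inverse}
The inverse of every small set is small.
\end{lem}
\begin{proof}
Otherwise there is a totally bounded set $C$ such that $C\inv$ is large. Lemmas \ref{follow}--\ref{critical} hold for each admissible choice of the sets $Q_n$, and smallness does not depend on this choice. So for this proof we may enlarge these sets so that each element of $C$ is good at every $n$.

Let $P$ be a partition whose intervals are long enough for Lemma \ref{follow}, applied to $C\inv$. Take $U$ and $f$ from Lemma \ref{critical}. Choose a chain of intervals $[a_k,b_k)\in P$ meeting $U$, with $a_{k+1}\ge f(f(b_k))$, and let $w\in C\inv$ follow it. By \eqref{fol}, for each large $k$ the number $b_k$ is critical for $w$, with witnesses $t=f(b_k)$ and $J=[a_l,b_l)$. This is a contradiction.
\end{proof}

Let $P_0$ be a partition whose intervals are long enough for Lemma \ref{follow}, applied to $G$. Take $U_0,\varphi_0,Z$ from Lemma \ref{nocancel} for $P_0$. By Lemmas \ref{follow} and \ref{inverse}, there is a gauge $f_0$ such that
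\begin{enumerate}
\item[(D)] for each chain of $f_0$-long intervals there is $y\in Z\inv$ such that both $y$ and $y\inv$ follow it.
\end{enumerate}
A \emph{scheme} for $x\in G$ is a sequence of numbers
$$i_k\le a_k<b_k\le c_k<e_k<i_{k+1}\qquad(k\in\N)$$
such that for each $k$:
\begin{enumerate}
\item[(S1)] no element of $Zx$ is good at any point of $[i_k,e_k)$;
\item[(S2)] $[a_k,b_k)$ is $f_0$-long, and $\mu_v[a_k,b_k)<4^{-i_k}$ for all $v\in xQ_{i_k}$;
\item[(S3)] $\mu_v[c_k,e_k)<4^{-i_k}$ and $\delta_v(i_{k+1})<4^{-i_k}$ for all $v\in x\inv Q_{b_k}$.
\end{enumerate}

\begin{lem}\label{scheme}
For each gauge $f$, some $x\in G$ has a scheme in which all intervals $[c_k,e_k)$ are $f$-long.
\end{lem}
\begin{proof}
For each $i$, lay down $|Q_i|4^i+1$ consecutive $f_0$-long intervals, starting at $i$ and ending at some number $m(i)$. After them lay down $|Q_{m(i)}|4^i+1$ consecutive $f$-long intervals. Let $F$ be a gauge such that all of these intervals lie below $F(i)$.

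Choose a chain of intervals $[\alpha_k,\beta_k)\in P_0$ meeting $U_0$, with $\alpha_{k+1}\ge\varphi_0(F(\beta_k))$, and let $x$ follow it. Let $i=\beta_k$ with $k$ large. By \eqref{fol}, there is $J\in P_0$ meeting $U_0$ such that for all $n\in[i,F(i))$,
$$\min J\ge\varphi_0(n)\quad\text{and}\quad\mu_x(J)>2^{-i-1}\ge3\cdot4^{-n}.$$
By Lemma \ref{nocancel}, no element of $Zx$ is good at any point of $[i,F(i))$.

By (B), one of the first group of intervals laid down for $i$, say $[a,b)$, has $\mu_v[a,b)<4^{-i}$ for all $v\in xQ_i$. Since $Q_b\sbst Q_{m(i)}$, one of the second group, say $[c,e)$, has $\mu_v[c,e)<4^{-i}$ for all $v\in x\inv Q_b$. This can be done for infinitely many $i$. Choose such numbers $i_0<i_1<\cdots$ recursively, with $i_{k+1}>e_k$ so large that the second part of (S3) holds.
\end{proof}

We can now finish the proof. To each scheme, for any element of $G$, attach the infinite set $\N\setminus\bigcup_k[c_k,e_k)$. By Lemma \ref{scheme}, the family of these sets satisfies the hypothesis of Lemma \ref{place}(1). Let $P$ be the resulting partition, and take $U$ and $f$ from Lemma \ref{critical} for $P$.

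Shrinking $U$ creates no new critical numbers. So we may assume that $U$ does not meet two adjacent members of $P$, and that $[U]_P$ is $f$-thin. (For the first, keep only the even or only the odd members of $P$. For the second, do the same with a coarser partition into $f$-long intervals.) By the choice of $P$, there are $x\in G$ and a scheme for $x$ with
$$\N\setminus\bigcup_k[c_k,e_k)\sbst^*[U]_P .$$
It follows that infinitely many of the intervals $[c_k,e_k)$ are $f$-long. It also follows that for each large $k$, the interval $[e_{k-1},c_k)$ lies in a single member $J_k$ of $P$, which meets $U$. The numbers $\min J_k$ are nondecreasing and tend to infinity.

Choose recursively indices $k_0<k_1<\cdots$ and numbers $s_m\ge b_{k_m}$ such that
$$[c_{k_m},e_{k_m})\text{ is $f$-long},\qquad x\inv\text{ is good at }s_m,\qquad\min J_{k_{m+1}}\ge f(\sigma(s_m)).$$
By (D), there is $y\in Z\inv$ such that $y$ and $y\inv$ follow the chain $([a_{k_m},b_{k_m}))_m$. Put
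$$w=x\inv y .$$
The element $w\inv=y\inv x\in Zx$ is good at infinitely many $t$. Fix a large such $t$, let $m$ be such that $i_{k_m}\le t<i_{k_{m+1}}$, and put $p=b_{k_m}$. We show that $p$ is critical for $w$.

First we locate $t$. By (S1),
$$t\ge e_{k_m}\ge f(c_{k_m})\ge f(p).$$
Also $t<\sigma(s_m)$. Otherwise, (C) applied to $y\inv=w\inv x\inv$ would give
$$\delta_{y\inv}(a_{k_{m+1}})\le\delta_{y\inv}(t+1)<2\cdot4^{-s_m}\le2^{-p},$$
contrary to \eqref{fol}. Consequently,
\begin{equation}\label{far}
\min J_k\ge f(t)\quad\text{for all }k\ge k_{m+1}.
\end{equation}

Next we find the interval $J$. As $y$ follows the chain, there is $k\ge k_{m+1}$ such that
$$\eta:=\delta_y(a_k)>2^{-p}\quad\text{and}\quad\delta_y(b_k)\le\eta/32 .$$
Since $i_k>p\ge5$, we have $4^{-i_k}<\eta/32$. By (A) and (S2), each $v\in xQ_{i_k}$ satisfies
$$2d(y,v)\ge\mu_y[a_k,b_k)-\mu_v[a_k,b_k)\ge30\eta/32 .$$
By left invariance,
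$$\delta_w(i_k)=d(y,xQ_{i_k})\ge15\eta/32 .$$
On the other hand, $\delta_y(b_k)\le\eta/32$ means that $d(w,v)\le\eta/32$ for some $v\in x\inv Q_{b_k}$. By (A) and (S3),
$$\mu_w[c_k,e_k)\le3\eta/32\quad\text{and}\quad\delta_w(i_{k+1})\le2\eta/32 .$$
Subtracting, we get
$$\mu_w[i_k,c_k)+\mu_w[e_k,i_{k+1})\ge10\eta/32 .$$
These two intervals lie in $J_k$ and $J_{k+1}$, respectively. So some $J\in\{J_k,J_{k+1}\}$ has $\mu_w(J)\ge5\eta/32>2^{-p-3}$. This $J$ meets $U$, and $\min J\ge f(t)$ by \eqref{far}. Thus $p$ is critical for $w$.

As $t$ tends to infinity, so does $p$. Hence $w$ has infinitely many critical numbers, contrary to the choice of $U$ and $f$. Therefore $G$ is small.
\end{proof}

\begin{rem}
The number $\fu$ in Theorem \ref{struct} cannot be lowered. It is known that $\fu<\fg$ implies $\fb=\fu$ (see \cite[\S9]{Bl}). The subgroup of $\Z^\N$ generated by an unbounded family of size $\fb$ is then $o$-bounded, and it is not a union of fewer than $\fb$ totally bounded sets.
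\end{rem}

Theorem \ref{prod} and the examples of \cite{KM,Ts,BNS,MST} give the following.

\begin{cor}
Each of the following assertions follows from $\fu<\fg$ and is independent of ZFC:
\begin{enumerate}
\item The product of any two $o$-bounded groups is $o$-bounded.
\item The square of each $o$-bounded group is $o$-bounded.
\item Each $o$-bounded group is Scheepers-bounded.
\end{enumerate}
\end{cor}

By \cite{BNS}, assertion (1) implies NCF. Its strength therefore lies between NCF and $\fu<\fg$, and these two are not equivalent \cite{MS}. We have not determined the exact strength. In particular, the NCF case of the question in \cite{BRZ} is not settled here.

\begin{prob}
Does NCF imply that the product of any two $o$-bounded groups is $o$-bounded?
\end{prob}

\section{Analytic $o$-bounded groups}

For definable groups the hypothesis $\fu<\fg$ can be eliminated. It was known that an abelian analytic $o$-bounded group has an $o$-bounded square (see \cite{BZ} and \cite[\S1]{MST}). The next theorem needs no commutativity.

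\begin{thm}\label{analytic}
Each $o$-bounded analytic subgroup $G$ of a Polish group $H$ is contained in a $\sigma$-compact subgroup of $H$. In particular, each $o$-bounded Polish group is locally compact.
\end{thm}
\begin{proof}
Fix a compatible left-invariant metric $d\le1$ on $H$, and define $Q_n\sbst G$ and $\rho_g$ as in the proof of Theorem \ref{struct}. These definitions use no set-theoretic hypothesis. The map $g\mapsto\rho_g$ is Borel, and a set $C\sbst G$ is totally bounded if, and only if, $\{\rho_g:g\in C\}$ is pointwise bounded.

Pass to a forcing extension satisfying $\fu<\fg$, and reinterpret $H$, $d$, and $G$ from their codes. The assertion that $G$ is a subgroup, each of whose elements is good at infinitely many $n$, is $\boldsymbol\Pi^1_2$. By Shoenfield absoluteness it remains true. It implies that $G$ is $o$-bounded: given neighborhoods $V_j$, choose $n_0<n_1<\cdots$ so that $V_j$ contains the ball of radius $4^{-n_j}$, and put $F_j=Q_{n_{j+1}}$.

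By Theorem \ref{struct}, in the extension the analytic set $A=\{\rho_g:g\in G\}$ is covered by fewer than $\fd$ compact subsets of $\N^\N$. So $A$ contains no closed subset of $\N^\N$ homeomorphic to $\N^\N$. By a theorem of Kechris \cite{Ke}, an analytic set with this property is eventually dominated by a single function. The existence of such a function is a $\boldsymbol\Sigma^1_2$ assertion, and so it holds in the ground model.

Thus $G=\bigcup_nC_n$ with each $C_n$ totally bounded. The sets $C_n\cap C_m\inv$ cover $G$. They are totally bounded in the two-sided uniformity of $H$, which is complete. Hence their closures are compact, and generate a $\sigma$-compact subgroup containing $G$. The last assertion follows from the Baire category theorem.
\end{proof}

The product of an $o$-bounded group with a subgroup of a $\sigma$-compact group is $o$-bounded \cite[Theorem 5.3]{He}. So Theorem \ref{analytic} has the following consequence in ZFC.

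\begin{cor}
If $G$ and $G'$ are $o$-bounded and $G$ is an analytic subgroup of a Polish group, then $G\times G'$ is $o$-bounded.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BKS} L. Babinkostova, Lj. D. R. Ko\v{c}inac, and M. Scheepers, \emph{Combinatorics of open covers (XI): Menger- and Rothberger-bounded groups}, Topology Appl. \textbf{154} (2007), 1269--1280.

\bibitem{BNS} T. Banakh, P. Nickolas, and M. Sanchis, \emph{Filter games and pathological subgroups of a countable product of lines}, J. Aust. Math. Soc. \textbf{81} (2006), 321--350.

\bibitem{BRZ} T. Banakh, D. Repov\v{s}, and L. Zdomskyy, \emph{$o$-Boundedness of free topological groups}, arXiv:0904.1389.

\bibitem{BZ} T. Banakh and L. Zdomskyy, \emph{Selection principles and infinite games on multicovered spaces}, in: Selection Principles and Covering Properties in Topology, Quaderni di Matematica \textbf{18}, 2006.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

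\bibitem{BL} A. Blass and C. Laflamme, \emph{Consistency results about filters and the number of inequivalent growth types}, J. Symbolic Logic \textbf{54} (1989), 50--56.

\bibitem{Gu} I. Guran, \emph{On topological groups close to being Lindel\"of}, Soviet Math. Dokl. \textbf{23} (1981), 173--175.

\bibitem{HTZ} J. He, B. Tsaban, and S. Zhang, \emph{Menger-bounded groups and axioms about filters}, Topology Appl. \textbf{309} (2022).

\bibitem{He} C. Hern\'andez, \emph{Topological groups close to being $\sigma$-compact}, Topology Appl. \textbf{102} (2000), 101--111.

\bibitem{Ke} A. S. Kechris, \emph{On a notion of smallness for subsets of the Baire space}, Trans. Amer. Math. Soc. \textbf{229} (1977), 191--207.

\bibitem{KM} A. Krawczyk and H. Michalewski, \emph{Linear metric spaces close to being $\sigma$-compact}, technical report, Institute of Mathematics, Warsaw University, 2001.

\bibitem{La} C. Laflamme, \emph{Equivalence of families of functions on the natural numbers}, Trans. Amer. Math. Soc. \textbf{330} (1992), 307--319.

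\bibitem{MST} M. Machura, S. Shelah, and B. Tsaban, \emph{Squares of Menger-bounded groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1751--1764.

\bibitem{Mi} H. Mildenberger, \emph{Cardinal characteristics for Menger-bounded subgroups}, Topology Appl. \textbf{156} (2008), 130--137.

\bibitem{MS} H. Mildenberger and S. Shelah, \emph{The near coherence of filters principle does not imply the filter dichotomy principle}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2305--2317.

\bibitem{Tk} M. Tka\v{c}enko, \emph{Introduction to topological groups}, Topology Appl. \textbf{86} (1998), 179--231.

\bibitem{Ts} B. Tsaban, \emph{$o$-bounded groups and other topological groups with strong combinatorial properties}, Proc. Amer. Math. Soc. \textbf{134} (2006), 881--891.

\bibitem{Zd} L. Zdomskyy, \emph{A semifilter approach to selection principles}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

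\end{thebibliography}

\end{document}
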